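\documentclass[abstracton,paper=a4,fontsize=11pt,DIV=12,bibliography=totoc]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
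\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\grot}{\gamma_{\mathrm{rot}}}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Lin}{Lin}

\title{\LARGE A short derivation of the elastic stress in Stokes flows with non-spherical Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ofer, Leocata and Mecherbet derived the elastic stress of the Doi model from a system of $n$ axisymmetric rigid particles driven by Stratonovich torques in a Stokes flow. They treated Deborah numbers of order one and vanishing Deborah numbers. We give a short, self-contained proof of their theorems. By reciprocity, we express the $n$-particle solution operator through one resolvent, in which the interaction between the particles does not depend on their orientations. The shape derivatives are obtained by differentiating this resolvent, and the limits follow directly from It\^o's formula.

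The proof only requires the particles to be small compared with their minimal distance, which removes a logarithm from the hypotheses. We also correct the range of Sobolev exponents for the empirical measure in the second regime, and we show that the corrected range is sharp.
\end{abstract}

{\small
\noindent Keywords: Homogenization, Stokes flows, Doi model, Brownian particles, multiple scattering

\smallskip
\noindent MSC: 76M50, 76D07, 35R60, 35Q70
}

\tableofcontents

\section{Introduction}

The thermal motion of suspended non-spherical particles gives a viscous fluid elastic properties. Kinetic models of Doi type \cite{DE} account for this by an additional stress in the momentum equation. For axisymmetric particles with density $f(t,x,\xi)$ in position $x\in\R^3$ and orientation $\xi\in\Sph$, the resulting Stokes system is
\begin{equation}\label{eq:Stokes.limit}
 -\Delta u+\nabla p=\dv\sigma,\qquad \dv u=0,\qquad
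 \sigma=\gamma_E\int_{\Sph}(3\xi\otimes\xi-\Id)f\dd\xi ,
\end{equation}
where the constant $\gamma_E$ is determined by the shape of the particles.

H\"ofer, Leocata and Mecherbet \cite{HLM} obtained \eqref{eq:Stokes.limit} as the homogenization limit of a microscopic model. In that model the centers of the particles are fixed, the orientations diffuse independently, and the noise that turns a particle also acts on the fluid as a torque. The purpose of this paper is to give a simpler proof of their results.

\subsection{Previous mathematical results}

The proof in \cite{HLM} is the only one we know. Its hardest part is the estimate of the derivatives of the $n$-particle Stokes flow with respect to the orientations. There, the series of the method of reflections is differentiated term by term, and the resulting sums over chains of particles are bounded by induction. The estimates are made in mixed weighted Lebesgue spaces and then transferred to weighted negative Sobolev spaces. The limit is identified through tightness and uniqueness theorems for very weak solutions. For the place of this result among derivations of Doi models we refer to \cite{DEGH}. Non-Brownian dynamics with hydrodynamic interactions are studied in \cite{Due,GVH24}.

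Our argument draws on several earlier ideas. The description of a freely suspended particle by an orthogonal projection is used in \cite{Luke,NS,Hoefer}, and duality estimates for suspensions in \cite{GVH21}. Taking the fields incident on the particles as unknowns goes back to Foldy and Lax \cite{Foldy,Lax} and is standard in the physics of suspensions; see \cite{EJ}. The Neumann series of the resulting system is the method of reflections. Bounds without logarithmic loss for the dipole interaction were proved with Calder\'on--Zygmund theory in \cite{HW,GVHi,Hoefer}. Our proof of such a bound uses the smearing of sources familiar from electrostatics \cite{Onsager}, which appears for Stokes flows in \cite{GVHi}. Finally, testing with solutions of the backward equation or of the Poisson equation is a classical device for diffusions \cite{PSV}. In \cite[Appendix A]{HLM} these two equations serve to prove uniqueness.

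What we add is a formulation in which the shape derivatives require no many-particle estimate of their own.

\subsection{Heuristics}

Test the flow created by torques $T_i$ against a force field $g$. By reciprocity the result is $\sum_iT_i\cdot\Omega_i$, where $\Omega_i$ is the angular velocity of the $i$-th particle when the suspension moves freely in the flow driven by $g$. For an isolated small particle, $\Omega_i$ is given by Jeffery's formula. If $T_i$ is a white noise which also turns the particle, the Stratonovich product has a drift. This drift is a derivative of Jeffery's formula with respect to $\xi_i$, and it produces the matrix $3\xi_i\otimes\xi_i-\Id$.

One has to show that the other particles have little effect on $\Omega_i$ and on its derivative. To do so, we enclose each particle in a ball. The response of a ball to an incident field depends on one orientation only. The propagation of fields from ball to ball is weak, and it does not depend on the orientations at all. A derivative in $\xi_i$ therefore always falls on a one-particle operator.

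\subsection{Formal statement of the main results}

Let $\phi_n$ be the volume fraction, $u_n$ the microscopic velocity, and $S_n$ the empirical measure of positions and orientations. Let $h$ be the external field acting on the orientations, and put $P_{\xi^\perp}=\Id-\xi\otimes\xi$. For Deborah numbers of order one, $S_n$ converges to the solution of
\begin{equation}\label{eq:FP}
 \partial_tf+\dv_\xi(P_{\xi^\perp}h\,f-\nabla_\xi f)=0,\qquad f(0)=f_0,
\end{equation}
and $\phi_n^{-1}u_n$ converges to the solution of \eqref{eq:Stokes.limit}. For Deborah numbers of order $\phi_n$, the limit of $S_n$ solves
\begin{equation}\label{eq:FP.stat}
 \dv_\xi(P_{\xi^\perp}h\,f-\nabla_\xi f)=0,\qquad \int_{\Sph}f(t,x,\xi)\dd\xi=\int_{\Sph}f_0(x,\xi)\dd\xi,
\end{equation}
and $u_n$ itself converges to the solution of \eqref{eq:Stokes.limit}.

We prove these statements in the topologies of \cite{HLM} and under weaker assumptions. One correction is necessary. For some of the exponents allowed in \cite[Theorem 3.4]{HLM}, the measure $S_n$ does not belong to the Sobolev space in which it is said to converge. We determine these exponents and prove convergence for all the others.

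\subsection{Organization of the paper}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:L} contains the entire analysis of the fluid. The two limits are taken in Sections~\ref{sec:De1} and~\ref{sec:De0}. Appendix~\ref{sec:app} concerns only the range of exponents just mentioned. No result of \cite{HLM} is used in the proofs.

\section{The microscopic model}\label{sec:model}

\subsection{The particles}

Let $\cO$ be the open unit ball of $\R^3$. The reference particle $\B\subset\cO$ is the closure of a smooth domain and is invariant under rotations about the $e_3$-axis. As a union of circles, it is also invariant under reflections in planes containing this axis. For $\xi\in\Sph$ let $R(\xi)$ be any rotation with $R(\xi)e_3=\xi$. For a size $r=r_n>0$ we set
\[
 \B_i=x_i+rR(\xi_i)\B,\qquad \Xi=(\xi_1,\dots,\xi_n),\qquad \phi_n=nr^3 .
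\]
The rotational resistance of $R(\xi)\B$ has the form
$\cR_2(\xi)=\grot P_{\xi^\perp}+\gamma_{\mathrm{rot},\parallel}\,\xi\otimes\xi$.
We use only that these two constants are positive.

\subsection{The response of a single particle}\label{sec:single}

Let $\cH=\dot H^1_{\mathfrak s}(\R^3)$ be the space of divergence free fields in $L^6(\R^3)$ with square integrable gradient. With $Dv=\sym\nabla v$, its scalar product is
\[
 (v,\zeta)_\cH=\int\nabla v:\nabla\zeta=2\int Dv:D\zeta .
\]
The fields that are rigid motions on $R(\xi)\B$ form a closed subspace of $\cH$. Let $Q_\xi$ be the orthogonal projection onto its orthogonal complement. For $\zeta\in\cH$, the field $\zeta-Q_\xi\zeta$ is rigid on $R(\xi)\B$, and we call its angular velocity $\omega_\xi\zeta\in\R^3$.

Both $Q_\xi\zeta$ and $\omega_\xi\zeta$ vanish if $\zeta$ is constant in $\cO$. Moreover, every divergence free $\psi\in H^1(\cO)$ has an extension in $\cH$ with norm at most $C\|\psi\|_{H^1(\cO)}$, by \cite[Section III.3]{Galdi}. Hence $Q_\xi$ and $\omega_\xi$ are well defined and bounded on divergence free fields in $H^1(\cO)$ modulo constants.

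For $R\in O(3)$ put $(\pi_R\psi)(y)=R^T\psi(Ry)$. This map is unitary on $\cH$, and it takes fields rigid on $R\B$ to fields rigid on $\B$. Therefore
\begin{equation}\label{eq:covariance}
 \pi_RQ_{Re_3}=Q_{e_3}\pi_R,\qquad \omega_{Re_3}=(\det R)\,R\,\omega_{e_3}\pi_R .
\end{equation}
The following classical formula \cite{Jeffery,Bretherton} defines $\gamma_E$.

\begin{lem}\label{lem:Jeffery}
There is $\gamma_E\in\R$ such that, for all $\xi\in\Sph$, $\beta\in\R^3$ and symmetric traceless $E$,
\begin{equation}\label{eq:Jeffery}
 \omega_\xi\big(y\mapsto\beta\times y+Ey\big)=\beta-\frac{\gamma_E}{\grot}\,\xi\times E\xi .
\end{equation}
\end{lem}

\begin{proof}
The case $E=0$ is clear. By linearity and \eqref{eq:covariance} we may assume $\beta=0$ and $\xi=e_3$. If $E$ commutes with the reflection in a plane containing the axis, then \eqref{eq:covariance} shows that $\omega_{e_3}(Ey)$ is normal to that plane. When $Ee_3$ is parallel to $e_3$ there are two such planes, so $\omega_{e_3}(Ey)=0$. When $E=a\otimes e_3+e_3\otimes a$ with $a\perp e_3$, it follows that $\omega_{e_3}(Ey)$ is a multiple of $e_3\times a=e_3\times Ee_3$. Rotations about the axis show that the factor is independent of $a$. Matrices of these two types span all $E$.
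\end{proof}

\subsection{The dynamics}

Let $\Sigma=2Dv-p\,\Id$, and let $\nu$ be the normal pointing out of the particles. Given torques $\bT=(T_1,\dots,T_n)$, consider
\begin{equation}\label{eq:Stokes.n}
\left\{
\begin{aligned}
 &-\Delta v+\nabla p=0,\quad\dv v=0\quad\text{in }\R^3\setminus\textstyle\bigcup_i\B_i,
 \qquad Dv=0\quad\text{in }\textstyle\bigcup_i\B_i,\\
 &\int_{\partial\B_i}\Sigma\nu=0,\qquad\int_{\partial\B_i}(\Sigma\nu)\times(x-x_i)=T_i
 \qquad(1\le i\le n).
\end{aligned}\right.
\end{equation}
For disjoint particles, let $V_\Xi\subset\cH$ be the space of fields that are rigid on every $\B_i$. Denote the angular velocities of $w\in V_\Xi$ by $\Omega_i(w)$. The weak solution of \eqref{eq:Stokes.n} is the unique $L_n(\Xi)\bT\in V_\Xi$ with
\begin{equation}\label{eq:weak}
 (L_n(\Xi)\bT,w)_\cH=\sum_iT_i\cdot\Omega_i(w)\qquad\text{for all }w\in V_\Xi .
\end{equation}

We write the two systems of \cite{HLM} together by means of a parameter $\lambda$. The value $\lambda=1$ corresponds to Deborah numbers of order one, and $\lambda=\phi_n^{-1}$ to very small Deborah numbers. The centers $x_i$ do not move, and the orientations solve
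\begin{equation}\label{eq:SDE}
 d\xi_i=\sqrt{2\lambda}\;\xi_i\times\circ\, dB_i+\lambda P_{\xi_i^\perp}h(t,x_i,\xi_i)\dd t,\qquad\xi_i(0)=\xi_{i,0}.
\end{equation}
The velocity $u_n$ solves \eqref{eq:Stokes.n} with the torques
\begin{equation}\label{eq:torques}
 T_i=\frac{\phi_n\sqrt\lambda}{n}\,m(\xi_i)\circ\dot B_i,\qquad m(\xi):=\sqrt{2\grot\cR_2(\xi)} .
\end{equation}

\begin{rem}[The sign of $\gamma_E$]
For one particle with torque $T_1$, integration by parts shows that the stresslet $S$, the symmetric traceless part of $-\int\Sigma\nu\otimes(x-x_1)$, satisfies $S:E=T_1\cdot\omega_\xi(Ey)$. Thus $S=-(\gamma_E/\grot)\sym((T_1\times\xi)\otimes\xi)$. In \cite[Subsection 2.2]{HLM} the torque is defined with the sign opposite to that in \eqref{eq:Stokes.n}, so $\gamma_E/\grot$ is the coefficient of the torque-to-stresslet map defined there. Writing $dB_i\times\xi_i$ in \eqref{eq:SDE} would change the law of $(\Xi,u_n)$ into that of $(\Xi,-u_n)$, and would reverse the sign of $\sigma$.
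\end{rem}

\section{Main results}\label{sec:results}

\subsection{Assumptions}

The $B_i$ are independent Brownian motions in $\R^3$ with respect to a filtration $(\mathcal F_t)$. The data $x_i$ and $\xi_{i,0}$ are $\mathcal F_0$-measurable and may depend on $n$. We write $S_n(t)=\frac1n\sum_i\delta_{x_i,\xi_i(t)}$, and $\cW_1$ for the Wasserstein distance on the space $\mathcal P_1$ of probability measures with finite first moment. Throughout, we assume that there are deterministic $d_n$, $R_0$ and $f_0\in\mathcal P_1\cap L^2(\R^3\times\Sph)$ such that
\begin{gather}
 \min_{i\ne j}|x_i-x_j|\ge d_n\quad\text{and}\quad\delta_n:=(r/d_n)^3\to0,\tag{A1}\label{A1}\\
 \max_i|x_i|\le R_0,\tag{A2}\label{A2}\\
 \E\,\cW_1(S_n(0),f_0)\to0,\tag{A3}\label{A3}\\
 h\in C^\infty([0,\infty)\times\R^3\times\Sph;\R^3).\tag{A4}\label{A4}
\end{gather}
The measures $S_n(t)$ and $f_0$ are then supported in the compact set $\cX=\overline{B(0,R_0)}\times\Sph$. Since $nd_n^3\le C$, we have $\phi_n\le C\delta_n\to0$ and $r\to0$.

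In \cite{HLM} it is assumed that $d_n=cn^{-1/3}$ and $\phi_n\log n\to0$, which implies \eqref{A1}. It is also assumed there that the $\xi_{i,0}$ are independent, which we do not need.

\subsection{Notion of solution and well-posedness}

Let $X_{i,\alpha}=(\xi_i\times e_\alpha)\cdot\nabla_{\xi_i}$ for $\alpha=1,2,3$. For a $C^1$ function $\ell$ from $(\Sph)^n$ to a separable Hilbert space, the Stratonovich integral along \eqref{eq:SDE} is given by the usual formula
\begin{equation}\label{eq:Strato}
 \int_0^t\ell(\Xi)\circ dB_{i,\alpha}=\int_0^t\ell(\Xi)\dd B_{i,\alpha}+\sqrt{\lambda/2}\int_0^tX_{i,\alpha}\ell(\Xi)\dd t' .
\end{equation}
The notion of solution is that of \cite[Definition 3.1]{HLM}.

\begin{defi}\label{def:solution}
Let $\ell_{i,\alpha}(\Xi)$ be the flow $L_n(\Xi)\bT$ for $T_i=m(\xi_i)e_\alpha$ and $T_j=0$, $j\neq i$. The solution of \eqref{eq:Stokes.n}, \eqref{eq:torques} is the distributional time derivative $u_n=U_n'$ of
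\[
 U_n(t)=\frac{\phi_n\sqrt\lambda}{n}\sum_{i,\alpha}\int_0^t\ell_{i,\alpha}(\Xi)\circ dB_{i,\alpha}.
\]
\end{defi}

The next three theorems correspond to \cite[Theorems 3.2--3.4]{HLM}. In all of them, $T>0$ is arbitrary.

\begin{thm}\label{th:wp}
For every $n$, equation \eqref{eq:SDE} has a unique solution. There is $N_0$ such that, for all $n\ge N_0$ and $s>1/2$,
\[
 L_n\in C^1\big((\Sph)^n;\Lin(\R^{3n},H^{-s}_{\mathfrak s}(\R^3))\big),\qquad
 u_n\in L^2\big(\Omega;H^{-s}(0,T;H^{-s}_{\mathfrak s}(\R^3))\big).
\]
\end{thm}

\subsection{Convergence results}

We prove convergence in mean, which implies convergence in probability.

\begin{thm}\label{th:De1}
Let $\lambda=1$. Equation \eqref{eq:FP} has a unique weak solution $f\in C([0,T];\mathcal P_1\cap L^2)$ such that $f(\cdot,x,\cdot)\in L^2(0,T;H^1(\Sph))$ and $\partial_tf(\cdot,x,\cdot)\in L^2(0,T;H^{-1}(\Sph))$ for almost every $x$. Let $u\in L^2(0,T;\cH)$ be the unique weak solution of \eqref{eq:Stokes.limit}. Then, for all $s>1/2$,
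\[
 \lim_{n\to\infty}\E\Big[\|\phi_n^{-1}u_n-u\|_{H^{-s}(0,T;H^{-s}(\R^3))}+\sup_{t\in[0,T]}\cW_1(S_n(t),f(t))\Big]=0 .
\]
\end{thm}

\begin{thm}\label{th:De0}
Let $\lambda=\phi_n^{-1}$. Equation \eqref{eq:FP.stat} has a unique weak solution $f\in L^2((0,T)\times\R^3\times\Sph)$, and it is smooth in $(t,\xi)$ for almost every $x$. Let $u\in L^2(0,T;\cH)$ be the unique weak solution of \eqref{eq:Stokes.limit}. Let $s_1>1/2$, $s_2>0$ and $s_3>3/2$. Then
\begin{equation}\label{eq:conv.u}
 \lim_{n\to\infty}\E\|u_n-u\|_{H^{-s_1}(0,T;H^{-s_1}(\R^3))}=0 .
\end{equation}
If $s_3+2s_2>5/2$, then also
\begin{equation}\label{eq:conv.S}
 \lim_{n\to\infty}\E\|S_n-f\|_{H^{-s_2}(0,T;H^{-s_3}(\R^3\times\Sph))}=0 .
\end{equation}
If $s_3+2s_2\le5/2$, then for every $n$, almost surely, $S_n\notin H^{-s_2}(0,T;H^{-s_3}(\R^3\times\Sph))$.
\end{thm}

\begin{rem}\label{rem:exponents}
The condition $s_3+2s_2>5/2$ is absent from \cite[Theorem 3.4]{HLM}, and the last assertion shows that it cannot be omitted. The proof of \cite[Lemma 6.1]{HLM} uses that Dirac masses lie in $H^{-s_3}(\R^3\times\Sph)$. In five dimensions this requires $s_3>5/2$. If the space is read instead as the mixed space $H^{-s_3}(\R^3;H^{-s_3}(\Sph))$, then \eqref{eq:conv.S} holds for all $s_2>0$ and $s_3>3/2$. We prove this as well in Section~\ref{sec:De0}.
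\end{rem}

\subsection{Notation}

The index $\mathfrak s$ indicates divergence free fields, and $\Lin$ denotes bounded linear operators. Products of Hilbert spaces carry the $\ell^2$ norm. Constants $C$ may depend on $\B$, $R_0$, $h$, $T$ and the Sobolev exponents. Unless stated otherwise, they do not depend on $n$ or on the configuration.

The Sobolev spaces on $\R^3\times\Sph$ are defined by the powers of $1-\Delta_x-\Delta_\xi$. For a Hilbert space $\cZ$, the space $H^{-s}(\R;\cZ)$ is defined by the Fourier transform, and $H^{-s}(0,T;\cZ)$ is the dual of $H^s_0(0,T;\cZ^*)$. For $0<s<1$, $s\ne1/2$, restriction from $\R$ to $(0,T)$ is bounded on $H^{-s}$. For $|s|<1/2$, extension by zero is bounded on $H^s$. See \cite[Chapter 1]{LM} for both facts. Since the norms decrease as the exponents increase, \emph{we assume from now on that $1/2<s<1$}, and likewise for $s_1$.

\subsection{Outline of the proof}

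The central step is the formula
\[
 L_n(\Xi)^*=\omega_\Xi\,(1+Aq_\Xi)^{-1}G .
\]
Here $\omega_\Xi$ and $q_\Xi$ are diagonal and consist of one-particle operators. The operators $A$ and $G$ do not depend on $\Xi$, and $\|A\|\le C\delta_n$. The formula and its derivative give Proposition~\ref{pro:L}. We then compute the Stratonovich correction and find that the normalized velocity is, up to a small error, a fixed linear function of $S_n$ (Proposition~\ref{pro:u}). After that, only $S_n$ has to be studied. In each regime this is done by It\^o's formula with a suitable test function.

\section{Approximation of the operator \texorpdfstring{$L_n$}{Ln}}\label{sec:L}

For $g\in C_c^\infty(\R^3;\R^3)$ let $\varphi_g\in\cH$ be the Stokes flow with force $g$, so that $(\varphi_g,\zeta)_\cH=\int g\cdot\zeta$ for all $\zeta\in\cH$. We have $|\widehat{\nabla\varphi_g}(k)|\le|k|^{-1}|\hat g(k)|$, and $|k|^{-1}(1+|k|)^{-s}$ is square integrable on $\R^3$. Hence
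\begin{equation}\label{eq:phi}
 \|\nabla\varphi_g\|_{L^\infty}+\|\nabla\varphi_g\|_{\dot H^{1+s}}\le C\|g\|_{H^s}.
\end{equation}
In particular, each entry of $g\mapsto\nabla\varphi_g(x)$ is an element of $H^{-s}(\R^3)$. It depends on $x$ by translation, hence continuously. We define $L_{n,\app}(\Xi)\in\Lin(\R^{3n},H^{-s}(\R^3))$ by
\begin{equation}\label{eq:Lapp}
 \langle L_{n,\app}(\Xi)\bT,g\rangle=\sum_iT_i\cdot\omega_{\xi_i}\psi_i^0,\qquad\psi_i^0(y):=\nabla\varphi_g(x_i)\,y,
\end{equation}
and we put $\eps_n=\delta_n+r^{s-1/2}$. Note that $\eps_n\to0$.

\begin{prop}\label{pro:L}
There is $N_0$, independent of $s$, such that for $n\ge N_0$ the map $L_n$ is $C^1$ with values in $\Lin(\R^{3n},H^{-s}_{\mathfrak s}(\R^3))$. For $g\in H^s(\R^3)$, the function $\Lambda(\Xi)=(L_n-L_{n,\app})(\Xi)^*g\in\R^{3n}$ satisfies
\begin{equation}\label{eq:L.est}
 |\Lambda|^2+\sum_i|\nabla_{\xi_i}\Lambda|^2\le Cn\,\eps_n^2\,\|g\|_{H^s}^2 .
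\end{equation}
\end{prop}

\subsection{The one-particle operators}

Let $W$ be the Hilbert space of divergence free fields in $H^{5/2}(\cO)$ modulo constants, with norm $\|\nabla\psi\|_{H^{3/2}(\cO)}$. We regard $Q_\xi$ as a map from $W$ to $\cH$ and set $q_\xi=Q_\xi^*Q_\xi$. Thus
\[
 (q_\xi\psi,\psi')_W=(Q_\xi\psi,Q_\xi\psi')_\cH .
\]

\begin{lem}\label{lem:one}
The maps $\xi\mapsto q_\xi\in\Lin(W,W)$ and $\xi\mapsto\omega_\xi\in\Lin(W,\R^3)$ are $C^1$.
\end{lem}

\begin{proof}
For $\psi\in H^2(\cO)$, the map $R\mapsto\pi_R\psi$ is $C^1$ from $SO(3)$ to $H^1(\cO)$. Indeed, its derivative in the direction of the rotation about $\beta$ is $(\beta\times y)\cdot\nabla\pi_R\psi-\beta\times\pi_R\psi$. As operators from $H^2(\cO)$ to $H^1(\cO)$, these derivatives are uniformly bounded and strongly continuous in $R$. Since $H^{5/2}(\cO)$ is compactly embedded in $H^2(\cO)$, they are continuous in norm on $H^{5/2}(\cO)$. Therefore $R\mapsto Q_{e_3}\pi_R\in\Lin(W,\cH)$ and $R\mapsto\omega_{e_3}\pi_R\in\Lin(W,\R^3)$ are $C^1$. By \eqref{eq:covariance},
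\[
 q_{Re_3}=(Q_{e_3}\pi_R)^*(Q_{e_3}\pi_R),\qquad\omega_{Re_3}=R\,\omega_{e_3}\pi_R .
\]
It remains to choose $R(\xi)$ locally as a smooth function of $\xi$.
\end{proof}

We write $q_\Xi\psi=(q_{\xi_i}\psi_i)_i$ and $\omega_\Xi\psi=(\omega_{\xi_i}\psi_i)_i$ for $\psi\in W^n$. These operators are bounded uniformly in $n$ and $\Xi$.

\subsection{The interaction operator}

In units of the particle size, the centers are $y_i=x_i/r$. Their mutual distances are at least $4\rho$, where $\rho=d_n/(4r)$.

\begin{lem}\label{lem:A}
Let $\rho>1$. There is an operator $A\in\Lin(W^n,W^n)$, independent of $\Xi$, such that $\|A\|\le C\delta_n$ and, for all $\Xi$ and $\psi\in W^n$,
\begin{equation}\label{eq:A}
 (Aq_\Xi\psi)_i=\sum_{j\ne i}(Q_{\xi_j}\psi_j)(y_i-y_j+\cdot)\big|_\cO .
\end{equation}
\end{lem}

\begin{proof}
Fix a radial $\eta\in C_c^\infty(\cO)$ with $\int\eta=1$ and $\int|y|^2\eta=0$, and let $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$. Define $J=(J_1,\dots,J_n)\colon\cH\to W^n$ by
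\[
 J_i\zeta=(\eta_\rho*\zeta)(y_i+\cdot)\big|_\cO .
\]
The derivatives of $\eta_\rho$ of order at most two have $L^2$ norm at most $C\rho^{-3/2}$. By Cauchy--Schwarz,
\[
 \|J_i\zeta\|_W\le C\|\eta_\rho*\nabla\zeta\|_{C^2(y_i+\cO)}\le C\rho^{-3/2}\|\nabla\zeta\|_{L^2(B(y_i,2\rho))} .
\]
The balls $B(y_i,2\rho)$ are disjoint, so $\|J\|\le C\rho^{-3/2}$. Let $A$ be the off-diagonal part of $JJ^*$, that is, $(A\psi)_i=\sum_{j\ne i}J_iJ_j^*\psi_j$. Then $\|A\|\le2\|J\|^2\le C\delta_n$.

To prove \eqref{eq:A}, let $z_j=(Q_{\xi_j}\psi_j)(\cdot-y_j)$. Since $Q_{\xi_j}$ is an orthogonal projection on $\cH$ and $\eta$ is even, we have for all $\zeta\in\cH$
\[
 (J_j^*q_{\xi_j}\psi_j,\zeta)_\cH=(Q_{\xi_j}\psi_j,Q_{\xi_j}J_j\zeta)_\cH=(z_j,\eta_\rho*\zeta)_\cH=(\eta_\rho*z_j,\zeta)_\cH .
\]
Hence $J_iJ_j^*q_{\xi_j}\psi_j$ is the restriction of $(\eta_\rho*\eta_\rho*z_j)(y_i+\cdot)$ to $\cO$.

Outside $y_j+\overline\cO$, the field $z_j$ is orthogonal to all divergence free test fields. It is therefore a Stokes flow there, and in particular biharmonic. If $z$ is biharmonic near $\overline{B(y,t)}$, its mean over $\partial B(y,t)$ is $z(y)+t^2\Delta z(y)/6$. By the choice of $\eta$, we get $\eta_\rho*\eta_\rho*z_j=z_j$ at all points whose distance from $y_j+\overline\cO$ exceeds $2\rho$. These include $y_i+\cO$ for $i\neq j$, because $4\rho-2>2\rho$.
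\end{proof}

\subsection{Proof of Proposition \ref{pro:L}}

Choose $N_0$ such that $\phi_n\le1$, $\rho>1$ and $\|Aq_\Xi\|\le1/2$ for all $n\ge N_0$ and all $\Xi$. This choice does not involve $s$. By density it suffices to consider $g\in C_c^\infty$.

\medskip\noindent\emph{Step 1: The incident field.}
Put $(Gg)_i=r^{-1}\varphi_g(x_i+r\,\cdot)|_\cO\in W$. We claim that
\begin{equation}\label{eq:G}
 \|\psi^0_i\|_W\le C\|g\|_{H^s},\qquad\|(Gg)_i-\psi_i^0\|_W\le Cr^{s-1/2}\|g\|_{H^s}.
\end{equation}
The first bound follows from \eqref{eq:phi}. For the second, let $F=\nabla\varphi_g(x_i+r\,\cdot)$ and split $F$ at frequency $|k|=1$. The high frequency part is bounded by $C\|F\|_{\dot H^{1+s}}$ in $H^{1+s}\subset H^{3/2}\cap L^\infty$. The first and second derivatives of the low frequency part are bounded by $C\int_{|k|\le1}|k||\hat F|\le C\|F\|_{\dot H^{1+s}}$. Therefore
\[
 \|F-F(0)\|_{H^{3/2}(\cO)}\le C\|F\|_{\dot H^{1+s}}=Cr^{s-1/2}\|\nabla\varphi_g\|_{\dot H^{1+s}},
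\]
and \eqref{eq:phi} gives the claim. In particular, $G\colon H^s\to W^n$ is bounded, with norm at most $C\sqrt n$.

\medskip\noindent\emph{Step 2: The formula for $L_n$.}
Let $\psi=(1+Aq_\Xi)^{-1}Gg$ and
\[
 w=\varphi_g-\sum_jr\,(Q_{\xi_j}\psi_j)\Big(\frac{\cdot-x_j}{r}\Big)\in\cH .
\]
By \eqref{eq:A}, we have on $\cO$, up to a constant,
\[
 r^{-1}w(x_i+r\,\cdot)=(Gg)_i-(Aq_\Xi\psi)_i-Q_{\xi_i}\psi_i=\psi_i-Q_{\xi_i}\psi_i .
\]
Thus $w\in V_\Xi$ and $\Omega_i(w)=\omega_{\xi_i}\psi_i$. Each term of the sum $\varphi_g-w$ is orthogonal to $V_\Xi$, and $L_n\bT\in V_\Xi$. Hence \eqref{eq:weak} gives
\[
 \int L_n\bT\cdot g=(L_n\bT,\varphi_g)_\cH=(L_n\bT,w)_\cH=\sum_iT_i\cdot\omega_{\xi_i}\psi_i .
\]
This shows that $L_n\bT\in H^{-s}_{\mathfrak s}(\R^3)$ and that
\begin{equation}\label{eq:formula}
 L_n(\Xi)^*=\omega_\Xi\,(1+Aq_\Xi)^{-1}G .
\end{equation}
By Lemma~\ref{lem:one}, the right-hand side is $C^1$ in $\Xi$ in the operator norm.

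\medskip\noindent\emph{Step 3: The estimate.}
Assume $\|g\|_{H^s}=1$. By \eqref{eq:Lapp} and \eqref{eq:formula}, $\Lambda=\omega_\Xi(\psi-\psi^0)$. From \eqref{eq:G} and $\psi=Gg-Aq_\Xi\psi$ we get
\[
 \|\psi\|_{W^n}\le C\sqrt n,\qquad\|\psi-\psi^0\|_{W^n}\le C\sqrt n\,\eps_n .
\]
This bounds $|\Lambda|$. Since $A$, $G$ and $\psi^0$ do not depend on $\Xi$,
\[
 \nabla_{\xi_i}\Lambda=(\nabla_{\xi_i}\omega_\Xi)(\psi-\psi^0)-\omega_\Xi(1+Aq_\Xi)^{-1}A\,(\nabla_{\xi_i}q_\Xi)\psi .
\]
The operators $\nabla_{\xi_i}\omega_\Xi$ and $\nabla_{\xi_i}q_\Xi$ are uniformly bounded and act on the $i$-th component only. Therefore
\[
 |\nabla_{\xi_i}\Lambda|\le C\|\psi_i-\psi_i^0\|_W+C\delta_n\|\psi_i\|_W .
\]
Squaring and summing over $i$ proves \eqref{eq:L.est}.\qed

\subsection{The fluid velocity and proof of Theorem \ref{th:wp}}

Let $\bar u_n=(\lambda\phi_n)^{-1}u_n$. This is $\phi_n^{-1}u_n$ in the first regime and $u_n$ in the second. Define the continuous function $\cK\colon\cX\to H^{-s}(\R^3)$ by
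\[
 \langle\cK(x,\xi),g\rangle=-\gamma_E(3\xi\otimes\xi-\Id):\nabla\varphi_g(x).
\]

\begin{prop}\label{pro:u}
For $n\ge N_0$ and both values of $\lambda$, the velocity $u_n$ is well defined and
\[
 \E\big\|\bar u_n-\langle S_n,\cK\rangle\big\|^2_{H^{-s}(0,T;H^{-s}(\R^3))}\le C\Big(\eps_n^2+\frac1n\Big).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{pro:L}, the $\ell_{i,\alpha}$ are $C^1$ with values in $H^{-s}_{\mathfrak s}(\R^3)$. Formula \eqref{eq:formula} shows that they and their derivatives are weakly continuous in the centers, so random centers cause no problem of measurability. By \eqref{eq:Strato}, $\bar u_n=\cM'+\mathcal D(\Xi)$, where
\[
 \cM(t)=\frac1{n\sqrt\lambda}\sum_{i,\alpha}\int_0^t\ell_{i,\alpha}(\Xi)\dd B_{i,\alpha},\qquad
 \mathcal D=\frac1{\sqrt2\,n}\sum_{i,\alpha}X_{i,\alpha}\ell_{i,\alpha}.
\]

\medskip\noindent\emph{The martingale.}
By \eqref{eq:phi}, \eqref{eq:Lapp} and \eqref{eq:L.est}, we have $\|\ell_{i,\alpha}\|_{H^{-s}}^2\le C(1+n\eps_n^2)$. Extend $\cM$ by constants outside $[0,T]$. The Fourier transform of $\cM'$ in time is $\int_0^Te^{-\mathrm i\tau t}\dd\cM(t)$. Since $\lambda\geq1$, It\^o's isometry in Hilbert spaces \cite[Chapter 4]{DZ} bounds its second moment by $C(\eps_n^2+1/n)$, uniformly in $\tau$. As $(1+\tau^2)^{-s}$ is integrable,
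\[
 \E\|\cM'\|^2_{H^{-s}(\R;H^{-s}(\R^3))}\le C(\eps_n^2+1/n).
\]

\medskip\noindent\emph{The drift.}
Let $\|g\|_{H^s}=1$. We have
\[
 \langle\ell_{i,\alpha},g\rangle=e_\alpha\cdot m(\xi_i)\,\big(\omega_{\xi_i}\psi_i^0+\Lambda_i\big).
\]
By Cauchy--Schwarz and \eqref{eq:L.est}, the contribution of $\Lambda$ to $\langle\mathcal D,g\rangle$ is at most
\[
 \frac Cn\sum_i\big(|\Lambda_i|+|\nabla_{\xi_i}\Lambda_i|\big)\le C\eps_n .
\]
For the remaining term, fix $i$ and write $\psi^0_i(y)=\beta\times y+Ey$ with $E=D\varphi_g(x_i)$. By \eqref{eq:Jeffery}, there are constants $c_1,c_2$ such that
\[
 F(\xi):=m(\xi)\,\omega_\xi\psi_i^0=c_1\beta+c_2(\beta\cdot\xi)\xi-\sqrt2\,\gamma_E\,\xi\times E\xi .
\]
We use the right-hand side to extend $F$ to $\R^3$. Now $\sum_\alpha(\xi\times e_\alpha)\cdot\nabla F_\alpha=-\xi\cdot\curl F$. Moreover, $\curl((\beta\cdot\xi)\xi)=\beta\times\xi$ and $\curl(\xi\times E\xi)=-3E\xi$. Consequently,
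\[
 \frac1{\sqrt2}\sum_\alpha(\xi\times e_\alpha)\cdot\nabla F_\alpha=-3\gamma_E\,\xi\cdot E\xi=\langle\cK(x_i,\xi),g\rangle .
\]
Averaging over $i$ gives $\|\mathcal D(\Xi(t))-\langle S_n(t),\cK\rangle\|_{H^{-s}}\le C\eps_n$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
The coefficients of \eqref{eq:SDE} are smooth tangent vector fields on the compact manifold $\Sph$, so there is a unique global strong solution \cite[Section V.1]{IW}. The other assertions follow from Propositions~\ref{pro:L} and~\ref{pro:u}, because $\cK$ is bounded on $\cX$.
\end{proof}

We can now reduce the convergence of the velocity to the weak convergence of $S_n$.

\begin{cor}\label{cor:reduction}
Let $f\in L^2((0,T)\times\R^3\times\Sph)$ be supported in $[0,T]\times\cX$, and suppose that
\begin{equation}\label{eq:weak.conv}
 \E\,\Big|\int_0^T\langle S_n(t)-f(t),\theta(t)\rangle\dd t\Big|\to0
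\end{equation}
for all smooth real functions $\theta(t,x,\xi)$. Then \eqref{eq:weak.conv} holds in norm for every continuous function $\theta$ from $[0,T]\times\cX$ to a Hilbert space. Moreover, \eqref{eq:Stokes.limit} has a unique weak solution $u\in L^2(0,T;\cH)$, and
\[
 \E\|\bar u_n-u\|_{H^{-s}(0,T;H^{-s}(\R^3))}\to0 .
\]
\end{cor}

\begin{proof}
By a partition of unity, a continuous Hilbert-valued function on $[0,T]\times\cX$ is a uniform limit of finite sums of fixed vectors times smooth real functions. Since $(S_n-f)\dd t$ has bounded total variation, the first claim follows.

As $\sigma\in L^2$, the Riesz theorem gives a unique $u\in L^2(0,T;\cH)$ with $(u,\zeta)_\cH=-\int\sigma:\nabla\zeta$ for all $\zeta\in\cH$. Taking $\zeta=\varphi_g$ shows that $u(t)=\langle f(t),\cK\rangle$. Since $s>1/2$, the function $\theta(t,x,\xi)=\delta_t\otimes\cK(x,\xi)$ is continuous with values in $H^{-s}(\R;H^{-s}(\R^3))$. For this $\theta$, the integral in \eqref{eq:weak.conv} equals $\mathbf 1_{(0,T)}(\langle S_n,\cK\rangle-u)$. We conclude by Proposition~\ref{pro:u}.
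\end{proof}

\section{Passage to the limit for Deborah numbers of order \texorpdfstring{$1$}{1}}\label{sec:De1}

Let $\cL=\Delta_\xi+P_{\xi^\perp}h\cdot\nabla_\xi$. Since $\sum_\alpha X_{i,\alpha}^2=\Delta_{\xi_i}$, the generator of \eqref{eq:SDE} is $\lambda\cL$. For smooth $\chi(t,x,\xi)$ and either value of $\lambda$, It\^o's formula gives
\begin{equation}\label{eq:Ito}
 \langle S_n(t),\chi(t)\rangle=\langle S_n(0),\chi(0)\rangle+\int_0^t\langle S_n,\partial_t\chi+\lambda\cL\chi\rangle\dd t'+N^\chi(t),
\end{equation}
where $N^\chi(t)=\frac{\sqrt{2\lambda}}n\sum_{i,\alpha}\int_0^tX_{i,\alpha}\chi(t',x_i,\xi_i)\dd B_{i,\alpha}$. By It\^o's isometry and Doob's inequality,
\begin{equation}\label{eq:N}
 \E\sup_t|N^\chi(t)|^2\le C_\chi\,\lambda/n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:De1}]
For fixed $x$, \eqref{eq:FP} is a linear parabolic equation on $\Sph$ with smooth coefficients. By the standard theory \cite[Chapter 3]{LM}, it has a unique weak solution in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$. This solution is nonnegative and conserves mass. It satisfies $\|f(t,x,\cdot)\|_{L^2}\le C\|f_0(x,\cdot)\|_{L^2}$, uniformly for $|x|\le R_0$. By dominated convergence, $f\in C([0,T];L^2(\R^3\times\Sph))$. Since $f(t)$ is supported in $\cX$, it is also continuous in $\mathcal P_1$.

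Fix a smooth function $\theta(x,\xi)$ and $t_1\in[0,T]$. Let $\chi$ solve the backward equation $\partial_t\chi+\cL\chi=0$ with $\chi(t_1)=\theta$. By parabolic regularity, $\chi$ is smooth in all variables, including the parameter $x$. Testing \eqref{eq:FP} with $\chi$ gives $\langle f(t_1),\theta\rangle=\langle f_0,\chi(0)\rangle$. Hence \eqref{eq:Ito}, \eqref{eq:N} and \eqref{A3} yield
\[
 \E|\langle S_n(t_1)-f(t_1),\theta\rangle|\le C_\chi\big(\E\,\cW_1(S_n(0),f_0)+n^{-1/2}\big)\to0 .
\]

Next we apply \eqref{eq:Ito} to the time-independent function $\theta$. Together with \eqref{eq:FP}, it shows that $t\mapsto\langle S_n(t)-f(t),\theta\rangle-N^\theta(t)$ is Lipschitz, with a deterministic constant independent of $n$. By \eqref{eq:N}, convergence on finite time grids therefore implies
\[
 \E\sup_{t\in[0,T]}|\langle S_n(t)-f(t),\theta\rangle|\to0 .
\]
For each $\eps>0$, the $1$-Lipschitz functions on $\cX$ that vanish at a fixed point have a finite $\eps$-net, in the uniform norm, consisting of smooth functions. Kantorovich--Rubinstein duality then gives $\E\sup_t\cW_1(S_n(t),f(t))\to0$. In particular \eqref{eq:weak.conv} holds, and Corollary~\ref{cor:reduction} completes the proof.
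\end{proof}

\section{Passage to the limit for very small Deborah numbers}\label{sec:De0}

In this regime the Poisson equation takes the place of the backward equation.

\begin{lem}\label{lem:Poisson}
There is a smooth function $\bar f(t,x,\xi)$ with $\cL^*\bar f=0$ and $\int_{\Sph}\bar f\dd\xi=1$ such that every smooth $\theta(t,x,\xi)$ can be written as
\begin{equation}\label{eq:Poisson}
 \theta=\cL\chi+c,\qquad c(t,x)=\int_{\Sph}\theta\bar f\dd\xi .
\end{equation}
Here $\chi$ is smooth, and $\chi(t,x,\cdot)=0$ whenever $\theta(t,x,\cdot)=0$.
\end{lem}

\begin{proof}
For fixed $(t,x)$ and $k\in\mathbb Z$, consider the map
\[
 \Big\{\chi\in H^{k+2}(\Sph):\int\chi=0\Big\}\times\R\to H^k(\Sph),\qquad(\chi,c)\mapsto\cL\chi+c .
\]
It is a compact perturbation of the isomorphism $(\chi,c)\mapsto\Delta_\xi\chi+c$, so it is Fredholm of index zero. Suppose $\cL\chi+c=0$. Then $\chi$ is smooth by elliptic regularity. Evaluating at a maximum and at a minimum of $\chi$ gives $c=0$, and the strong maximum principle gives $\chi=0$.

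The map is thus invertible for every $k$, and its inverse is smooth in $(t,x)$ in the operator norm. Hence $\chi$ and $c$ are smooth if $\theta$ is. The functional $\theta\mapsto c$ belongs to the dual of every $H^k(\Sph)$ and depends smoothly on $(t,x)$, so it has a smooth density $\bar f$. The choices $\theta=1$ and $\theta=\cL\chi$ give $\int\bar f\dd\xi=1$ and $\cL^*\bar f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:De0}]
The function $f=\bar f\int f_0\dd\xi$ solves \eqref{eq:FP.stat} and has the stated regularity. By \eqref{eq:Poisson}, every weak solution satisfies
\begin{equation}\label{eq:f.identity}
 \int_0^T\langle f,\theta\rangle\dd t=\int_0^T\langle f_0,c\rangle\dd t
\end{equation}
for all test functions $\theta$, so the solution is unique.

\medskip\noindent\emph{The velocity.}
Let $\theta$ be smooth and decompose it as in \eqref{eq:Poisson}. Dividing \eqref{eq:Ito} by $\lambda=\phi_n^{-1}$ and using \eqref{eq:N}, we get
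\[
 \E\,\Big|\int_0^T\langle S_n,\cL\chi\rangle\dd t\Big|\le C_\chi\big(\phi_n+\sqrt{\phi_n/n}\,\big)\to0 .
\]
Since the centers do not move, $\langle S_n(t),c(t)\rangle=\langle S_n(0),c(t)\rangle$. Thus \eqref{A3} and \eqref{eq:f.identity} imply \eqref{eq:weak.conv}, and Corollary~\ref{cor:reduction} gives \eqref{eq:conv.u}.

\medskip\noindent\emph{The empirical measure.}
Let $\|\cdot\|_{a,b}$ be the norm of $H^{-a}(\R;H^{-b}(\R^3\times\Sph))$, and put $\mu_n=\mathbf 1_{(0,T)}(S_n-f)$. The function $(t,x,\xi)\mapsto\delta_t\otimes\delta_{x,\xi}$ is continuous for $\|\cdot\|_{1,3}$. Hence $\E\|\mu_n\|_{1,3}\to0$ by Corollary~\ref{cor:reduction}.

Suppose $s_3+2s_2>5/2$. After decreasing $s_2$ we may assume $s_2<1/2$. Choose $a<s_2$ and $b<s_3$ such that
\begin{equation}\label{eq:bound}
 \sup_{n\geq N_0}\E\|\mu_n\|_{a,b}<\infty .
\end{equation}
If $s_3>5/2$, we take $a=0$ and $b>5/2$, because Dirac masses are then bounded in $H^{-b}$. In general we take $a>0$ and $b>3/2$ with $b+2a>5/2$, and use Lemma~\ref{lem:app}(i). The ratio of the Fourier weights of $\|\cdot\|_{s_2,s_3}$ and $\|\cdot\|_{a,b}$ tends to zero at infinity. So, for every $\eps>0$,
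\[
 \|\mu_n\|_{s_2,s_3}\le\eps\|\mu_n\|_{a,b}+C_\eps\|\mu_n\|_{1,3},
\]
which proves \eqref{eq:conv.S}. The same argument applies to the mixed space of Remark~\ref{rem:exponents}. There the analogue of \eqref{eq:bound} holds with $a=0$ and any $b>3/2$, since Dirac masses are bounded in $H^{-b}(\R^3;H^{-b}(\Sph))$.

Finally, suppose $s_3+2s_2\le5/2$, so that $s_2<1/2$. Multiplying $S_n$ by a smooth cut-off in $x$ isolates a single particle, and this multiplication is bounded on $H^{-s_3}(\R^3\times\Sph)$. The last assertion therefore follows from Lemma~\ref{lem:app}(ii) and the boundedness of extension by zero.
\end{proof}

\appendix

\section{Sobolev regularity of the empirical measure}\label{sec:app}

\begin{lem}\label{lem:app}
Let $0<a<1/2$ and $b>3/2$, and let $\mu(t)=\mathbf 1_{(0,T)}(t)\,\delta_{x_i,\xi_i(t)}$.
\begin{enumerate}
\item[\textup{(i)}] If $b+2a>5/2$, then $\E\|\mu\|_{a,b}^2\le C$, uniformly in $i$ and $\lambda\ge1$.
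\item[\textup{(ii)}] If $b+2a\le5/2$, then $\|\mu\|_{a,b}=\infty$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_l\colon\Sph\to\R^{2l+1}$ list an orthonormal basis of the spherical harmonics of degree $l\ge1$. Then $\Delta Y_l=-l(l+1)Y_l$, and the addition theorem gives
\[
 |Y_l|^2=\frac{2l+1}{4\pi}\simeq l,\qquad|\nabla Y_l|^2=l(l+1)|Y_l|^2\simeq l^3 .
\]
Put $F_l(t)=\mathbf 1_{(0,T)}(t)Y_l(\xi_i(t))$, so that $\|F_l\|_{L^2}^2\simeq l$. Since $\int_{\R^3}(1+|k|^2+l(l+1))^{-b}\dd k\simeq l^{3-2b}$,
\begin{equation}\label{eq:series}
 \|\mu\|^2_{a,b}\simeq1+\sum_{l\ge1}l^{3-2b}\|F_l\|^2_{H^{-a}(\R)} .
\end{equation}

(i) It\^o's formula for $e^{-\mathrm i\tau t}Y_l(\xi_i(t))$ gives
\begin{align*}
 \big(\mathrm i\tau+\lambda l(l+1)\big)\hat F_l(\tau)={}&-\big[e^{-\mathrm i\tau t}Y_l(\xi_i)\big]_0^T+\lambda\int_0^Te^{-\mathrm i\tau t}P_{\xi_i^\perp}h\cdot\nabla Y_l(\xi_i)\dd t\\
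 &+\sqrt{2\lambda}\sum_\alpha\int_0^Te^{-\mathrm i\tau t}X_{i,\alpha}Y_l(\xi_i)\dd B_{i,\alpha}.
\end{align*}
The right-hand side has second moment at most $C\lambda^2l^3$. Hence $\E|\hat F_l(\tau)|^2\le C/l$ for all $\tau$. We use this for $|\tau|\le l^2$, and Plancherel's identity for $|\tau|>l^2$, to obtain
\[
 \E\|F_l\|_{H^{-a}}^2\le C\big(l^{-1}l^{2-4a}+l^{-4a}l\big)\le Cl^{1-4a}.
\]
The expectation of \eqref{eq:series} is then at most $C\sum_ll^{4-2b-4a}$, which is finite.

(ii) Here the constants may depend on $\lambda$. From $\E|\xi_i(t)-\xi_i(t')|^2\le C|t-t'|$ we get
\[
 \E|F_l(t)-F_l(t')|^2\le Cl\min(1,l^2|t-t'|)\qquad\text{for }t,t'\in(0,T).
\]
Inserting this into the Gagliardo seminorm gives $\E\|F_l\|^2_{H^{1/4}(0,T)}\le Cl^2$. Extension by zero is bounded on $H^{1/4}$, so $Z_l:=l^{-2}\|F_l\|_{H^{1/4}(\R)}^2$ satisfies $\E Z_l\le C$. H\"older's inequality in the Fourier variable gives $\|F_l\|_{L^2}^{1+4a}\le\|F_l\|_{H^{-a}}\|F_l\|_{H^{1/4}}^{4a}$, and therefore
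\[
 \|F_l\|_{H^{-a}}^2\ge c\,l^{1-4a}Z_l^{-4a}.
\]
Thus \eqref{eq:series} is at least $c\sum_ll^{-1}Z_l^{-4a}$. By Jensen's inequality,
\[
 \sum_{N\le l<2N}l^{-1}Z_l^{-4a}\ge\frac12\Big(\frac1N\sum_{N\le l<2N}Z_l\Big)^{-4a}.
\]
By Fatou's lemma, the averages in parentheses almost surely have a finite lower limit along $N=2^j$. The dyadic blocks of the series therefore do not tend to zero, and the series diverges.
\end{proof}

\end{document}
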